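\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\dunion}{\mathbin{\dot\cup}}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Using forcing on non-edges to prove the Nordhaus--Gaddum conjecture for the minimum number of distinct eigenvalues}
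\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parameter $q(G)$ is the least number of distinct eigenvalues of a real symmetric matrix whose off-diagonal nonzero entries correspond to the edges of a graph $G$. Levene, Oblak, and \v{S}migoc conjectured that $q(G)+q(\ol{G})\leq n+2$ for every graph on $n$ vertices, apart from four graphs with $n\leq 5$. This paper proves the conjecture, and shows that for $n\geq 6$ both matrices can be required to have the Strong Spectral Property. The matrices are built one vertex at a time, and the property is certified by forcing the variables on the non-edges at each new vertex to be zero. The same process proves the conjecture of Fallat and Mojallal that $q(G)=2$ whenever $G$ has at most $n-3$ non-edges. It also shows that the largest value of $\min\{q(G),q(\ol{G})\}$ over graphs on $n$ vertices has order $\sqrt{n}$.
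\end{abstract}

\noindent{\bf Keywords:}
minimum number of distinct eigenvalues, Nordhaus--Gaddum problem, Strong Spectral Property, zero forcing, inverse eigenvalue problem of a graph.
\medskip

\noindent{\bf AMS subject classifications:}
05C35, 05C50, 15A18, 15A29.

\section{Introduction}

For a simple graph $G$ on $n$ vertices, let $\cS(G)$ consist of the real symmetric $n\times n$ matrices in which an off-diagonal entry is nonzero precisely when its position is an edge of $G$. The \textit{inverse eigenvalue problem} of $G$ is to describe the spectra that occur in $\cS(G)$. Two much studied parts of this problem concern the \textit{minimum rank} $\mr(G)$ of a matrix in $\cS(G)$, and the \textit{minimum number of distinct eigenvalues} \cite{AACFMN}
\[q(G)=\min\{q(A):A\in\cS(G)\},\]
where $q(A)$ counts the distinct eigenvalues of $A$.

A \textit{Nordhaus--Gaddum problem} compares the values of a parameter on $G$ and on its complement $\ol{G}$. Levene, Oblak, and \v{S}migoc \cite{LOS} conjectured that
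\begin{equation}
\label{eq:NG}
q(G)+q(\ol{G})\leq n+2
\end{equation}
unless $G$ is $P_4$, $P_5$, $\ol{P_5}$, or the bull (a triangle with pendant edges at two of its vertices). Paths on six or more vertices give equality. They verified the conjecture for bipartite graphs, unicyclic graphs, graphs with $q(G)\leq 4$ or $q(G)\geq n-1$, and graphs with $n\leq 7$.

For arbitrary graphs, the best earlier bound that we know of is $\sqrt{2}\,n+O(1)$. It follows from $q(G)\leq\mr(G)+1$ and an estimate of Barioli, Fallat, Gupta, and Li \cite{BFGL}, whose hypothesis is now the Delta Theorem of Hall \cite{Hall}. Even the graph complement conjecture $\mr(G)+\mr(\ol{G})\leq n+2$, which is not addressed here, would only give $n+4$ in this way.

A second conjecture is about very dense graphs. Fallat and Mojallal \cite{FM} conjectured that
\begin{equation}
\label{eq:dense}
|E(\ol{G})|\leq n-3\quad\text{implies}\quad q(G)=2.
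\end{equation}
This is known for $n\leq 8$. Barrett, Fallat, Furst, Nasserasr, Rooney, and Tait \cite{BFFNRT} proved it when $\ol{G}$ is bipartite, and when $|E(\ol{G})|\leq\lfloor n/2\rfloor-1$.

Both conjectures will be proved in a stronger form. A symmetric matrix $A$ has the \textit{Strong Spectral Property} (or SSP) \cite{genSAP} if no nonzero symmetric matrix $X$ satisfies $A\circ X=O$, $I\circ X=O$, and $AX=XA$, where $\circ$ denotes the entrywise product. The parameter
\[q_S(G)=\min\{q(A):A\in\cS(G),\ A\text{ has the SSP}\}\]
is defined for every graph, and $q(G)\leq q_S(G)$.

Our approach resembles the SAP zero forcing process of Lin \cite{Lin}. In the Strong Arnold Property, the last equation above is replaced by $AX=O$. Lin regards the entries of $X$ as variables on the non-edges. Column $v$ of the equation is then a linear relation among the columns of $A$ indexed by the non-neighbors of $v$, and a local game at $v$ forces its coefficients to vanish. The equation $AX=XA$ does not split into columns like this. However, it does so at a vertex that is about to be attached: for the matrix $A\oplus[\lambda]$, the variables at the last vertex satisfy Lin's local equation for $A-\lambda I$. We attach the vertices one by one, and choose each new row so that the local equations of the later vertices will have only the zero solution.

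Several parts of this plan have precedents. Attaching a vertex while raising the multiplicity of an eigenvalue is the Augmentation Lemma of Barrett et al.~\cite{minors}; our addition is the control of independent columns that lets one step prepare the next. Choosing generic vectors in order goes back to Lov\'asz, Saks, and Schrijver \cite{LSS}, and Hall \cite{Hall} combines this with a column-by-column proof of the Strong Arnold Property. Forcing rules that give the SSP for every matrix in $\cS(G)$ were found by Lin, Oblak, and \v{S}migoc \cite{LinOS}.

Section \ref{sec:force} presents the forcing step in Theorem \ref{thm:step}, and introduces \textit{forcing pairs}, which are pairs of vertices that together cost only one new eigenvalue. In Section \ref{sec:NG}, we show that $G$ and $\ol{G}$ share a forcing pair unless one of them is a forest. This leads to Theorem \ref{thm:NG}, which states that $q_S(G)+q_S(\ol{G})\leq n+2$ for $n\geq 6$ and so settles \eqref{eq:NG}.

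In Section \ref{sec:dense}, Theorem \ref{thm:dense} proves \eqref{eq:dense} with $q_S$ in place of $q$. In Section \ref{sec:min}, Theorem \ref{thm:min} shows that one of $q(G)$ and $q(\ol{G})$ is at most $15\sqrt{n}$ for large $n$, and that this is best possible up to the constant.

We write $|G|$ for the number of vertices of $G$, $N_G(v)$ for the neighborhood of $v$, and $G[U]$ for the subgraph induced on $U$. Subgraphs need not be induced. A \textit{claw} is a copy of $K_{1,3}$, and a \textit{linear forest} is a disjoint union of paths. The all-ones matrix is $J$, and $\be_j$ is a standard basis vector.

\subsection{The SSP and transversality}
\label{subsec:transversal}

Give the symmetric matrices the trace inner product, and let $\cL(G)$ be the subspace of those that vanish on the non-edges of $G$. Its orthogonal complement $\cL(G)^\perp$ consists of the symmetric matrices supported on the non-edges. The symmetric matrices with the same spectrum as $A$ form a smooth manifold $\cE_A$. Its tangent space at $A$ is $\{KA-AK:K^\top=-K\}$, and its normal space consists of the symmetric matrices that commute with $A$; see \cite{genSAP}.

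Let $A\in\cL(G)$. Then $\cE_A$ and $\cL(G)$ meet transversally at $A$ if and only if
\begin{equation}
\label{eq:trans}
X\mapsto AX-XA\text{ is injective on }\cL(G)^\perp.
\end{equation}
In that case $\cE_A\cap\cL(G)$ is a smooth manifold near $A$, and its tangent space is the intersection of the two tangent spaces. Condition \eqref{eq:trans} survives small changes of $A$, and for $A\in\cS(G)$ it is the SSP.

\subsection{Savings}

Define the \textit{saving} of $G$ as $s(G)=|G|-q_S(G)$, with $s(G)=0$ if $G$ has no vertices. We need two known results on the SSP.

\begin{proposition}
\label{prop:known}
The following statements hold.
\begin{itemize}
\item {\rm\cite[Theorem 34]{genSAP}} If $A$ and $B$ have the SSP and no common eigenvalue, then $A\oplus B$ has the SSP.
\item {\rm\cite[Minor Monotonicity Theorem]{minors}} If $H$ is a minor of $G$ and $A\in\cS(H)$ has the SSP, then some $B\in\cS(G)$ has the SSP and has a spectrum that contains the spectrum of $A$, with multiplicities.
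\end{itemize}
\end{proposition}

Adding a multiple of $I$ preserves the SSP. Hence $s(G)\geq s(H)$ for every minor $H$ of $G$, and $s(G)\geq s(H_1)+s(H_2)$ for any vertex-disjoint subgraphs $H_1$ and $H_2$ of $G$. These two inequalities will be used without further comment.

\section{Forcing at a new vertex}
\label{sec:force}

We begin with two known examples, in which the variables on the non-edges can be forced to zero directly. They supply the starting values for our inductions.

\begin{example}
\label{ex:claw}
A complete graph has no non-edges, so $J\in\cS(K_n)$ has the SSP and $s(K_n)\geq n-2$. Next let $A$ be the adjacency matrix of the claw with center $1$ and leaves $2,3,4$. Its eigenvalues are $\pm\sqrt{3},0,0$. The first row of $AX=XA$ gives
\[x_{2,3}+x_{2,4}=x_{2,3}+x_{3,4}=x_{2,4}+x_{3,4}=0.\]
This is the system in the odd cycle rule of \cite{Lin}, and it forces $X=O$. Thus $s(K_{1,3})\geq 1$.
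\end{example}

\begin{example}
\label{ex:prism}
For $k\geq 2$, let $G$ consist of two copies of $K_k$ joined by a perfect matching. Then $q_S(G)=2$ \cite{minors,FM}. To see this, put $B=I-\frac{2}{k}J$ and
\[A=\begin{bmatrix}B&I\\ I&-B\end{bmatrix},\qquad X=\begin{bmatrix}O&Y\\ Y^\top&O\end{bmatrix},\]
where $Y$ has zero diagonal. We have $A\in\cS(G)$ and $A^2=2I$. The equation $AX=XA$ says that $Y=Y^\top$ and $BY=-YB$. So $y_{i,j}=(r_i+r_j)/k$, where $r_i$ is the $i$-th row sum of $Y$. The zero diagonal forces every $r_i$ to be zero, so $Y=O$. In particular, $s(C_4)=2$, and the prism $\ol{C_6}$ has saving $4$.
\end{example}

\begin{definition}
\label{defn:force}
Let $A$ be a symmetric matrix, $\lambda$ a real number, and $\bc_j$ the $j$-th column of $A-\lambda I$. A set $T$ of indices is \textit{free} for $(A,\lambda)$ if the vectors $\bc_j$, $j\in T$, are linearly independent.

Now suppose $A\in\cS(G-v)$, and let $Z$ be the set of vertices of $G-v$ that are not adjacent to $v$. We say $(A,\lambda)$ \textit{forces} $v$ if $Z$ is free and $Z\cup\{j\}$ is free for every $j\in N_G(v)$. The \textit{attachment space} $W$ is the space of vectors in the column space of $A-\lambda I$ that vanish on $Z$.
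\end{definition}

The complement of a zero forcing set is free for every matrix of the graph, and this is how the local games of \cite{Lin} find free sets. Here we only need one matrix, so we can create free sets as we go.

\begin{theorem}
\label{thm:step}
Suppose $A\in\cS(G-v)$ has the SSP and $(A,\lambda)$ forces $v$, with attachment space $W$. Then there is a matrix $A'\in\cS(G)$ with the SSP and with the spectrum of $A\oplus[\lambda]$ such that, for every set $T$ that is free for $(A,\lambda)$,
\begin{enumerate}
\item[\rm(i)] $T$ is free for $(A',\lambda)$, and
\item[\rm(ii)] $T\cup\{v\}$ is free for $(A',\lambda)$ if $W\not\subseteq\Span\{\bc_j:j\in T\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
After subtracting $\lambda I$, we may assume $\lambda=0$. Put $v$ last and let $A_0=A\oplus[0]$, which lies in $\cL(G)$.

{\bf Claim 1:} The matrix $A_0$ satisfies \eqref{eq:trans}.

Suppose $X\in\cL(G)^\perp$ commutes with $A_0$, and write
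\[X=\begin{bmatrix}X'&\bx\\ \bx^\top&0\end{bmatrix}.\]
Then $AX'=X'A$ and $A\bx=\bzero$. The SSP of $A$ gives $X'=O$. The second equation is the local equation $\sum_{j\in Z}x_j\bc_j=\bzero$. Since $Z$ is free, it forces $\bx=\bzero$.

{\bf Claim 2:} Some $\bw\in W$ has support exactly $N_G(v)$ and lies outside $\Span\{\bc_j:j\in T\}$ for every set $T$ as in (ii).

The $j$-th entry of $A\by$ is $\bc_j^\top\by$. For $j\in N_G(v)$ the set $Z\cup\{j\}$ is free, so $\by$ can be chosen such that $A\by$ vanishes on $Z$ but not at $j$. Thus each requirement in the claim excludes a proper subspace of $W$. Finitely many proper subspaces cannot cover a real vector space, and the claim follows.

Write $\bw=A\by$, and define
\[K=\begin{bmatrix}O&-\by\\ \by^\top&0\end{bmatrix},\qquad D=KA_0-A_0K=\begin{bmatrix}O&\bw\\ \bw^\top&0\end{bmatrix}.\]
The matrix $D$ is tangent to $\cE_{A_0}$ and lies in $\cL(G)$. By Claim 1 and Section \ref{subsec:transversal}, there is a smooth curve $A_t=A_0+tD+O(t^2)$ in $\cE_{A_0}\cap\cL(G)$. For small $t\neq 0$, the matrix $A_t$ is nonzero on every edge of $G$ and still satisfies \eqref{eq:trans}. So it lies in $\cS(G)$ and has the SSP.

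As $t\to 0$, column $j\neq v$ of $A_t$ tends to $(\bc_j,0)$, while column $v$ divided by $t$ tends to $(\bw,0)$. Linear independence is an open condition, so $A'=A_t$ satisfies (i) and (ii) when $t\neq 0$ is small enough.
\end{proof}

\begin{remark}
\label{rem:new}
If $\lambda$ is not an eigenvalue of $A$, then every set is free. So $(A,\lambda)$ forces $v$, and $W$ consists of all vectors supported on $N_G(v)$. Such a step costs one new eigenvalue, but by (ii) it can prepare later steps that cost nothing.
\end{remark}

\begin{corollary}
\label{cor:linear}
If $F$ is a linear forest with $|F|\geq 6$, or if $F=P_3\dunion K_2$, then $q_S(\ol{F})=2$.
\end{corollary}
\begin{proof}
We first make a general observation. Suppose $q_S(G-v)=2$, the graph $G-v$ has no isolated vertex, its closed neighborhoods are pairwise distinct, and $v$ has at most one non-neighbor. Take $A\in\cS(G-v)$ with the SSP and two distinct eigenvalues, and let $\lambda$ be the smaller one. Then $A-\lambda I$ is positive semidefinite without zero rows, so its diagonal is positive and the support of $\bc_j$ is the closed neighborhood of $j$. Hence all sets of size at most two are free, and $q_S(G)=2$ by Theorem \ref{thm:step}.

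The observation applies when $G=\ol{P_3\dunion K_2}$ and $v$ is an end of the $P_3$, since $G-v=C_4$. Next, $\ol{P_6}$ contains the prism as a spanning subgraph, so $q_S(\ol{P_6})=2$. Distinct vertices of a path on at least four vertices have distinct neighborhoods, so they have distinct closed neighborhoods in its complement. Taking $v$ to be an end of $P_n$, we get $q_S(\ol{P_n})=2$ for all $n\geq 6$ by induction. Finally, the complement of a linear forest on $n$ vertices contains $\ol{P_n}$ as a spanning subgraph.
\end{proof}

\subsection{Forcing pairs}

\begin{definition}
A vertex $u$ of a graph $H$ \textit{reaches} a vertex $a$ if $a=u$, or if for some $j\in N_H(u)$ there is a unique shortest path from $j$ to $a$ in $H-u$, possibly of length zero. Two vertices form a \textit{forcing pair} of $G$ if they can be labeled $u$ and $v$ so that, in $G-v$, the vertex $u$ reaches two vertices of $N_G(v)$.
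\end{definition}

In particular, a vertex reaches everything within distance two of it.

\begin{lemma}
\label{lem:pair}
If $\{u,v\}$ is a forcing pair of $G$, then $s(G)\geq s(G-u-v)+1$.
\end{lemma}
\begin{proof}
Use the labeling in the definition, and let $H=G-u-v$. Take $B\in\cS(H)$ with the SSP and $q(B)=q_S(H)$. Suppose $H$ has a unique shortest path from $j$ to $a$, of length $d$. The $a,j$-entry of $B^r$ is then zero for $r<d$ and nonzero for $r=d$. For large $\lambda$ we have
\[(\lambda I-B)^{-1}=\sum_{r\geq 0}\lambda^{-r-1}B^r.\]
So we can fix $\lambda$ outside the spectrum of $B$ such that the $a,j$-entry of this inverse is nonzero for all such pairs $j,a$.

Attach $u$ by Theorem \ref{thm:step} and Remark \ref{rem:new} to obtain $A\in\cS(G-v)$. We claim that $V(G-v)\setminus\{a\}$ is free for $(A,\lambda)$ whenever $u$ reaches $a$ in $G-v$. For $a=u$ this is (i). Otherwise, let $j$ be a neighbor of $u$ through which $a$ is reached. The vector $\be_j$ lies in the attachment space. When it is expanded in the columns of $B-\lambda I$, the coefficient of column $a$ is nonzero by the choice of $\lambda$. Thus (ii) applies to $T=V(H)\setminus\{a\}$ and proves the claim.

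Let $a$ and $b$ be two neighbors of $v$ that are reached by $u$. A set consisting of the non-neighbors of $v$ and at most one neighbor of $v$ must omit $a$ or $b$, so it is free. Hence $(A,\lambda)$ forces $v$, and Theorem \ref{thm:step} gives $q_S(G)\leq q(A)=q_S(H)+1$.
\end{proof}

Call a cycle \textit{short} if its length is $3$ or $4$. Two vertices are \textit{mates} on a short cycle if they are distinct vertices of a triangle, or opposite vertices of a $4$-cycle.

\begin{observation}
\label{obs:short}
Let $C$ be a short cycle of $G$.
\begin{enumerate}
\item[(a)] Any two vertices $u,v$ of $C$ form a forcing pair.
\item[(b)] If $v$ and $v'$ are mates on $C$, and a vertex $u$ outside $C$ is adjacent to $v'$, then $\{u,v\}$ is a forcing pair.
\end{enumerate}
In both cases, the two neighbors of $v$ along $C$ are within distance two of $u$ in $G-v$.
\end{observation}

\section{The Nordhaus--Gaddum inequality}
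\label{sec:NG}

In terms of savings, the goal is $s(G)+s(\ol{G})\geq n-2$. A pair that is forcing in both $G$ and $\ol{G}$ adds two vertices and at least two to the total saving, which is exactly what an induction needs.

\subsection{A common forcing pair}

\begin{lemma}
\label{lem:common}
If $G$ and $\ol{G}$ each contain a cycle, then they have a common forcing pair.
\end{lemma}
\begin{proof}
Color the edges of $G$ red and those of $\ol{G}$ blue. Call their forcing pairs \textit{red-forcing} and \textit{blue-forcing}, respectively.

{\bf Case 1:} One color, say blue, has girth $g\geq 5$.

Let $C=c_0c_1\cdots c_{g-1}$ be a shortest blue cycle, so all its chords are red. A blue path of length less than $g/2$ is the unique shortest blue path between its ends. Therefore two vertices $u,v$ of $C$ are blue-forcing if each of the two arcs between them has length less than $g/2+2$, because $u$ then reaches the neighbor of $v$ on each arc.

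If $g=5$, take $u=c_0$ and $v=c_1$. The arcs have lengths $1$ and $4$, so the pair is blue-forcing. The red path $c_0c_2c_4$ and the red edge $c_0c_3$ show that $u$ reaches the red neighbors $c_4$ and $c_3$ of $v$. So the pair is also red-forcing.

If $g\geq 6$, take $u=c_0$ and $v=c_h$ with $h=\lfloor g/2\rfloor$. This pair is blue-forcing, and it lies on the red $4$-cycle $c_0c_hc_1c_{h+1}$.

{\bf Case 2:} There are a red short cycle $P$ and a blue short cycle $Q$.

Suppose there is no common forcing pair. By Observation \ref{obs:short}(a), $P$ and $Q$ share at most one vertex. So we can choose mates $v,v'$ on $P$ that are not on $Q$, and mates $u,u'$ on $Q$ that are not on $P$.

If $uv'$ were red and $u'v$ blue, then $\{u,v\}$ would be a common forcing pair by Observation \ref{obs:short}(b). With the colors reversed, $\{u',v'\}$ would be one. Thus $uv'$ and $u'v$ have the same color. Interchanging $u$ and $u'$ shows that $uv$ and $u'v'$ have the same color. If all four edges were red, then $\{u,u'\}$ would lie on short cycles of both colors; if all were blue, then $\{v,v'\}$ would. After relabeling, we may therefore assume that
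\[uv,\ u'v'\text{ are red}\qquad\text{and}\qquad uv',\ u'v\text{ are blue}.\]
By Observation \ref{obs:short}(b), the pairs $\{u,v\}$ and $\{u',v'\}$ are blue-forcing, so neither lies on a red triangle. In the same way, neither $\{u,v'\}$ nor $\{u',v\}$ lies on a blue triangle.

Pick $x\in V(P)\setminus\{v,v'\}$ and $y\in V(Q)\setminus\{u,u'\}$. Since $xv$ and $xv'$ are red, $xu$ and $xu'$ must be blue. Since $yu$ and $yu'$ are blue, $yv'$ and $yv$ must be red. If $x\neq y$, then $\{x,y\}$ lies on the red cycle $xvyv'$ and on the blue cycle $xuyu'$, a contradiction. If $x=y$ for every choice, then $P$ and $Q$ are triangles through $x$. The pair $\{u,x\}$ then lies on $Q$, and it is red-forcing because $uv$ is red and $v$ is a mate of $x$ on $P$. This is again a contradiction.
\end{proof}

\subsection{Small savings and small graphs}

\begin{lemma}
\label{lem:small}
Let $G$ have at least one vertex. If $s(G)=0$, then $G$ is a linear forest. If $s(G)\leq 1$, then $G$ has at most one cycle, and $G-c$ is a linear forest for some vertex $c$.
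\end{lemma}
\begin{proof}
By Example \ref{ex:claw}, a graph with saving zero contains no claw and has no $K_3$ minor. This gives the first statement.

Let $s(G)\leq 1$. Then any two claws in $G$ share a vertex. Pairwise intersecting subtrees of a forest have a common vertex, so if $G$ is a forest, then deleting one vertex destroys all its claws.

Otherwise, since $s(C_4)=2$, every cycle of $G$ is a triangle. Let $abc$ be one of them, where $c$ has the largest degree of the three vertices. No other vertex is adjacent to two of $a,b,c$, as this would create a $4$-cycle. By Lemma \ref{lem:pair}, deleting any two of $a,b,c$ leaves a graph with saving zero. So every cycle and every claw contains at least two of $a,b,c$. In particular, $abc$ is the only cycle.

Suppose $G-c$ contains a claw. This claw contains $a$ and $b$, so its center is one of them, say $b$. Then $\deg c\geq\deg b\geq 4$, and $c$ has a neighbor $u$ outside the triangle. The pair $\{u,a\}$ is forcing by Observation \ref{obs:short}(b), and $b$ still has three neighbors in $G-u-a$. Lemma \ref{lem:pair} gives $s(G)\geq 2$, a contradiction. Hence $G-c$ is a linear forest.
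\end{proof}

\begin{lemma}
\label{lem:three}
If $G$ has $5$ vertices and at least $8$ edges, or $6$ vertices and at least $9$ edges, or $7$ vertices and at least $11$ edges, then $s(G)\geq 3$.
\end{lemma}
\begin{proof}
We may assume that the number of edges is exactly $8$, $9$, or $11$. On $5$ vertices, $\ol{G}$ is a subgraph of $P_3\dunion K_2$, and Corollary \ref{cor:linear} applies.

Let $|G|=6$. If some vertex has degree at most $1$, delete it and use the previous case. Suppose some vertex $v$ has degree $2$. Then $G-v$ has five vertices and three non-edges. Two non-adjacent vertices without a common neighbor would need four non-edges, so $G-v$ has diameter two. Choose $u$ of degree at most $2$ in $G-v$. The pair $\{u,v\}$ is forcing, and $G-u-v$ has four vertices and at least five edges, so it contains $C_4$. Thus $s(G)\geq 3$. In the remaining case $G$ is $3$-regular, so it is the prism or $K_{3,3}$. The prism has saving $4$. In $K_{3,3}$, two adjacent vertices lie on a $4$-cycle, and deleting them leaves $C_4$.

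Let $|G|=7$. If some vertex has degree at most $2$, delete it and use the previous case. Otherwise the degrees are $4,3,3,3,3,3,3$. The number of paths with two edges is then $24>\binom{7}{2}$, so $G$ contains a $4$-cycle $C$. If the other three vertices form a triangle, then $s(G)\geq 2+1$. If not, two of them, $u$ and $v$, are non-adjacent, and each has at least two neighbors on $C$. Every vertex of $C$ is then within distance two of $u$ in $G-v$. So $\{u,v\}$ is a forcing pair, and $s(G)\geq s(C)+1=3$.
\end{proof}

\subsection{Proof of the conjecture}

\begin{theorem}
\label{thm:NG}
Let $G$ be a graph on $n\geq 6$ vertices. Then
\[q_S(G)+q_S(\ol{G})\leq n+2.\]
\end{theorem}
\begin{proof}
We show $s(G)+s(\ol{G})\geq n-2$ by induction on $n$.

Let $n=6$, and assume by symmetry that $G$ has at most $7$ edges. If it has exactly $7$, then $G$ and $\ol{G}$ each have more edges than vertices, and hence more than one cycle. Both savings are then at least $2$ by Lemma \ref{lem:small}. If $G$ has at most $6$ edges, then $s(\ol{G})\geq 3$ by Lemma \ref{lem:three}, which is enough unless $s(G)=0$. In that case $G$ is a linear forest, and $s(\ol{G})=4$ by Corollary \ref{cor:linear}.

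Let $n\geq 7$. If $s(G)=0$, then $s(\ol{G})=n-2$ for the same reason. If $s(G)=1$, then some $G-c$ is a linear forest on at least six vertices, so $s(\ol{G})\geq s(\ol{G}-c)=n-3$. By symmetry, we may now assume that $s(G)\geq 2$ and $s(\ol{G})\geq 2$.

When $n=7$, one of the two graphs has at least $11$ edges, and Lemma \ref{lem:three} gives a total saving of at least $5$.

Let $n\geq 8$. If one of the two graphs, say $G$, is a forest, then its vertices can be partitioned into two cliques of $\ol{G}$. So $s(\ol{G})\geq n-4$, which is enough. Otherwise, Lemma \ref{lem:common} provides a common forcing pair $\{u,v\}$. The graph $H=G-u-v$ has at least six vertices, so Lemma \ref{lem:pair} and the induction hypothesis give
\[s(G)+s(\ol{G})\geq s(H)+s(\ol{H})+2\geq n-2.\qedhere\]
\end{proof}

\begin{corollary}
A graph $G$ satisfies $q(G)+q(\ol{G})\leq |G|+2$ if and only if it is not $P_4$, $P_5$, $\ol{P_5}$, or the bull.
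\end{corollary}
\begin{proof}
For $|G|\geq 6$, use Theorem \ref{thm:NG} and $q\leq q_S$. For $|G|\leq 5$, the statement was verified in \cite{LOS}.
\end{proof}

\section{Graphs with at most $n-3$ non-edges}
\label{sec:dense}

In this section we start from a maximum clique and attach all other vertices without introducing any new eigenvalue.

\begin{theorem}
\label{thm:dense}
Let $G$ be a graph on $n\geq 3$ vertices with $|E(\ol{G})|\leq n-3$. Then $q(G)=q_S(G)=2$.
\end{theorem}
\begin{proof}
Let $K$ be a maximum clique of $G$, and write $|K|=k+1$. The graph $\ol{G}$ has at least three components, so $k\geq 2$. In particular $G$ has an edge, and $q(G)\geq 2$.

Order the vertices with $K$ first, and let $V_m$ be the set of the first $m$ vertices. For $v\notin K$, let $Z_v$ be the set of earlier non-neighbors of $v$, and put $b_v=|Z_v|$. The maximality of $K$ gives $b_v\geq 1$, and
\[\sum_{v\notin K}(b_v-1)=|E(\ol{G})|-(n-k-1)\leq k-2.\]
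Consequently, for distinct $u,v\notin K$,
\begin{equation}
\label{eq:b}
b_u+b_v\leq k,
\end{equation}
and every $b_v$ is at most $k-1$. A \textit{target} of $v$ is a set $Z_v\cup\{j\}$, where $j$ is an earlier neighbor of $v$. Every $v\notin K$ has a target, and every target has at most $k$ elements.

For $m=k+1,\ldots,n$, we construct an orthogonal projection $A_m\in\cS(G[V_m])$ of rank $k$ with the SSP, such that $T\cap V_m$ is free for $(A_m,0)$ for every target $T$ of every vertex. The matrix $A_n$ then proves the theorem. Start with $A_{k+1}=I-\frac{1}{k+1}J$, in which any $k$ columns are independent.

Suppose $A_m$ has been constructed, with columns $\bc_i$, and let $u$ be the next vertex. The targets of $u$ lie in $V_m$, so $(A_m,0)$ forces $u$ in $G[V_{m+1}]$. Its attachment space $W$ has dimension $k-b_u$. Let $A_{m+1}$ be given by Theorem \ref{thm:step}; by its spectrum, it is again a projection of rank $k$. Part (i) takes care of the targets that do not contain $u$.

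Let $T=Z_v\cup\{j\}$ be a target that contains $u$, so $v$ comes after $u$, and put $S=T\cap V_m$. By (ii), it remains to rule out that $W\subseteq\Span\{\bc_i:i\in S\}$. If this inclusion holds, then
\[k-b_u\leq |S|\leq |T|-1=b_v.\]
By \eqref{eq:b}, equality holds throughout. So $b_u+b_v=k$, $T=S\cup\{u\}$, and $W=\Span\{\bc_i:i\in S\}$. For each $i\in S$, the column $\bc_i$ therefore vanishes on $Z_u$, while its $i$-th entry is $\|\bc_i\|^2\neq 0$. Hence $T$ and $Z_u$ are disjoint, and every pair between them is an edge of $\ol{G}$.

Add the $b_v$ edges of $\ol{G}$ from $v$ to $Z_v$. This gives a connected subgraph of $\ol{G}$ on the $k+2$ vertices of $T\cup Z_u\cup\{v\}$, and its number of edges is
\[(b_v+1)b_u+b_v=b_ub_v+k\geq (b_u+b_v-1)+k=2k-1.\]
So the cycle space of $\ol{G}$ has dimension $\gamma\geq(2k-1)-(k+2)+1=k-2$. The number of components of $\ol{G}$ is then
\[n-|E(\ol{G})|+\gamma\geq k+1.\]
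The vertices $v$ and $j$ are adjacent in $G$ and lie in the same component of $\ol{G}$. Together with one vertex from each other component, they form a clique of $G$ with at least $k+2$ vertices. This contradicts the choice of $K$.
\end{proof}

\begin{remark}
As noted in \cite{BFFNRT}, the number $n-3$ cannot be increased. Deleting $n-2$ edges at one vertex of $K_n$ leaves a connected graph with a pendant vertex, and such a graph has $q(G)\geq 3$.
\end{remark}

\section{The smaller of $q(G)$ and $q(\ol{G})$}
\label{sec:min}

Two vertices with two common neighbors form a forcing pair. The next lemma extends this to larger sets.

\begin{lemma}
\label{lem:set}
Let $K\subseteq V(G)$. If any two distinct vertices of $K$ have at least $|K|$ common neighbors outside $K$, then $q_S(G)\leq q_S(G-K)+1$.
\end{lemma}
\begin{proof}
Write $K=\{v_1,\ldots,v_k\}$. By Remark \ref{rem:new}, we may assume $k\geq 2$. Put $N_l=N_G(v_l)\setminus K$ and $V_i=V(G)\setminus\{v_{i+1},\ldots,v_k\}$. Take $A_0\in\cS(G-K)$ with the SSP and $q(A_0)=q_S(G-K)$, and take $\lambda$ smaller than all its eigenvalues.

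We attach $v_1,\ldots,v_k$ in order, always using $\lambda$. The resulting matrices $A_i\in\cS(G[V_i])$ have the SSP, and $A_i-\lambda I$ is positive semidefinite with nullity $i$. We maintain the condition that
\[T(i,l,j)=(V_i\setminus N_l)\cup\{j\}\text{ is free for }(A_i,\lambda)\text{ whenever }l>i\text{ and }j\in N_l.\]
This holds for $i=0$, since $A_0-\lambda I$ is nonsingular.

Suppose it holds for some $i<k$. The non-neighbors of $v_{i+1}$ in $V_i$, together with any one neighbor, lie in some $T(i,i+1,j)$. So $(A_i,\lambda)$ forces $v_{i+1}$, and Theorem \ref{thm:step} gives $A_{i+1}$. Let $l>i+1$ and $j\in N_l$. The set $C=(N_{i+1}\cap N_l)\setminus\{j\}$ has at least $k-1>i$ elements, so some nonzero vector $\bw$ supported on $C$ is orthogonal to the kernel of $A_i-\lambda I$. This vector lies in the attachment space.

Suppose $\bw=(A_i-\lambda I)\by$ with $\by$ supported on $T(i,l,j)$. This set is disjoint from $C$, so $\by^\top(A_i-\lambda I)\by=\by^\top\bw=0$. Semidefiniteness then gives $\bw=\bzero$, a contradiction. By (ii), the set $T(i+1,l,j)=T(i,l,j)\cup\{v_{i+1}\}$ is free for $(A_{i+1},\lambda)$. In the end, $A_k\in\cS(G)$ has $q(A_0)+1$ distinct eigenvalues.
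\end{proof}

\begin{theorem}
\label{thm:min}
For all sufficiently large $n$, every graph $G$ on $n$ vertices satisfies
\[\min\{q_S(G),q_S(\ol{G})\}\leq 15\sqrt{n},\]
and some graph $G$ on $n$ vertices satisfies $\min\{q(G),q(\ol{G})\}\geq\lfloor\sqrt{n}\rfloor$.
\end{theorem}
\begin{proof}
Let $m=\lceil\sqrt{n}\rceil$, and let $\Delta$ be the set of vectors in $[0,1]^n$ with sum $m$. For a symmetric matrix $M$, define
\[\val(M)=\max_{\bx\in\Delta}\min_{\by\in\Delta}\by^\top M\bx.\]
The minimax theorem and the symmetry of $M$ give $\val(J-M)=m^2-\val(M)$. Let $M$ be the adjacency matrix of $G$ plus $\frac12 I$. Then $J-M$ is the corresponding matrix for $\ol{G}$, so we may assume $\val(M)\geq m^2/2$. Fix a maximizing vector $\bx$, and call a vertex $v$ \textit{heavy} if $(M\bx)_v\geq m/2$. Fewer than $m$ vertices are not heavy, since otherwise the indicator vector $\by$ of $m$ of them would have $\by^\top M\bx<m^2/2$.

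Form a random set $R$ by including each vertex $v$ independently with probability $x_v$. The expected size of $R$ is $m$, and a heavy vertex has at least $(m-1)/2$ neighbors in $R$ in expectation. By the Chernoff bound, with probability at least $1-(n+1)e^{-cm}$ for an absolute constant $c>0$, we have $|R|\leq 1.05m$ and every heavy vertex has at least $0.45m$ neighbors in $R$. Fix such a set $R$, and let $U$ be the set of heavy vertices outside it. Then $|G-U|\leq 2.05m$.

Define a graph $F$ on $U$ by joining two vertices when they have fewer than $m/10$ common neighbors in $R$. A triangle in $F$ would give $|R|>3(0.45m)-3(m/10)=1.05m$, so $F$ is triangle-free. It follows that $F$ has a proper coloring with $2m$ colors. Indeed, as long as some vertex has at least $m$ uncolored neighbors, give these neighbors one new color. This happens at most $n/m\leq m$ times, and the remaining vertices can be colored greedily with $m$ colors.

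Cut the color classes into parts of size at most $\lfloor m/10\rfloor$, using at most $2m+n/\lfloor m/10\rfloor$ parts in all. Since $R$ is disjoint from $U$, Lemma \ref{lem:set} applies to these parts one after another. Hence
\[q_S(G)\leq |G-U|+2m+\frac{n}{\lfloor m/10\rfloor}\leq(14.05+o(1))\sqrt{n}.\]

For the second statement, let $t=\lfloor\sqrt{n}\rfloor$ and define $G$ by $\ol{G}=P_t\dunion\ol{P_{n-t}}$. Every matrix of a path has only simple eigenvalues, so $q(\ol{G})\geq t$. The graph $G$ has an induced path on $n-t$ vertices, so by interlacing every eigenvalue of a matrix in $\cS(G)$ has multiplicity at most $t+1$. Thus $q(G)\geq n/(t+1)>t-1$.
\end{proof}

\end{document}
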